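\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,hyperref}

\title[X-ray injectivity on gas giants]{A short proof of X-ray injectivity on gas giants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\gradv}{\nabla^{\mathcal{V}}}
\newcommand{\iM}{M^\circ}
\newcommand{\gbar}{\overline{g}}
\newcommand{\nbar}{\overline{\nabla}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\Sbar}{\overline{S}M}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\begin{abstract}
A gas giant metric is a smooth metric divided by a power of a boundary defining function. De Hoop, Ilmavirta, Kykk\"anen and Mazzeo proved that if such a metric is non-trapping and has no conjugate points, then its geodesic X-ray transform is injective on functions smooth up to the boundary.

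We give a short, self-contained proof. A change of time turns the singular geodesic flow into a smooth flow on a compact manifold, and one scalar differential inequality then replaces all asymptotic analysis at the boundary. The argument works for every positive power.
\end{abstract}

\maketitle

\section{Introduction}

Sound rays in a gas giant planet are modelled by the geodesics of a metric that blows up at the surface. This geometry was introduced by de Hoop, Ilmavirta, Kykk\"anen and Mazzeo~\cite{dHIKM24}. Their main uniqueness theorem~\cite[Theorem~17]{dHIKM24} says that a smooth function on a simple gas giant is determined by its integrals over geodesics.

We give a simpler proof of that theorem in its full generality (Theorem~\ref{thm:main}). Everything we need to know about the singularity of the metric is proved in Section~\ref{sec:flow}, and the inverse problem is solved in Section~\ref{sec:xray}. We use only textbook Riemannian geometry, chiefly the index lemma and Liouville's theorem.

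\subsection{Gas giant metrics}

Throughout, $M$ is a compact smooth manifold with boundary of dimension $n+1\ge2$, with interior $\iM$. We fix a Riemannian metric $\gbar$ on $M$ and a boundary defining function $x$, both smooth up to the boundary. Thus $x>0$ in $\iM$, while $x=0$ and $dx\ne0$ on $\partial M$. On $\iM$ we consider the metric
\begin{equation}
\label{eqn:metric}
g=x^{-\alpha}\gbar,\qquad \alpha>0.
\end{equation}
Gas giant metrics are those with $\alpha\in(0,2)$.

We call $g$ \emph{non-trapping} if no maximally extended half-geodesic stays in a compact subset of $\iM$. It is \emph{simple} if, in addition, no geodesic has a pair of conjugate points in $\iM$. Geodesics are those of $g$, with arc length parameter $t$, and symbols carrying a bar refer to $\gbar$.

\subsection{What is simplified}

The proof in~\cite{dHIKM24} has three stages. A function in the kernel of the transform vanishes to infinite order at $\partial M$, so does the solution of the associated transport equation, and an energy estimate finishes the argument. We keep this outline.

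Most of the work in~\cite{dHIKM24} goes into the geometry supporting these stages. A normal form for $g$ is obtained from an existence theorem for characteristic Hamilton--Jacobi equations (Proposition~2 there). It is used to derive asymptotics of the curvature, the geodesics and the exit time (Propositions~1 and~8, Lemma~9), to estimate distances between boundary points (Proposition~13), and to bound Jacobi fields (Lemma~26). A Pestov identity with boundary terms is then passed to the limit along an exhaustion (Lemmas~18 and~22).

None of these steps is needed here. After a change of time the geodesic flow is a smooth complete flow on a compact manifold. There is no exit time to differentiate, and the differential of the flow grows at most exponentially, by compactness alone. Meanwhile $x$ decays exponentially along escaping orbits. For a function vanishing to infinite order the decay wins whatever the two rates are, so neither has to be computed. The energy estimate is then obtained by integrating one function in two ways, over geodesics and over tangent spheres. This needs no curvature bound and no boundary integral.

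\section{The geodesic flow of a gas giant}
\label{sec:flow}

\subsection{A change of time}

Put $a=\alpha/2$. Let $S\iM$ be the unit sphere bundle of $g$, with geodesic flow $\phi_t$ and generator $X$. The unit sphere bundle $\Sbar$ of $\gbar$ is a compact manifold with boundary. We identify its interior with $S\iM$ by
\[
(z,\theta)\mapsto(z,v),\qquad v=x^a\theta,
\]
which is an isometry on each fibre. Functions on $M$ are also regarded as functions on these bundles, and we write $\mu=dx(\theta)$.

By the formula for the Levi-Civita connection of a conformal metric, the geodesic equation is
\[
\dot z=v,\qquad
\Dbar_t v=\frac ax\bigl(2\,dx(v)\,v-\abs{v}_{\gbar}^2\,\nbar x\bigr).
\]
Introduce a new time $s$ by $dt=x^{1-a}\,ds$, and denote $d/ds$ by a prime. Substituting $v=x^a\theta$ gives
\begin{equation}
\label{eqn:flow}
z'=x\theta,\qquad \Dbar_s\theta=a(\mu\theta-\nbar x).
\end{equation}
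Hence $Y=x^{1-a}X$ extends to a smooth vector field on $\Sbar$. It is tangent to the boundary, because $x'=\mu x$. Its flow $\psi_s$ is therefore defined for all $s\in\R$, and its interior orbits are the maximal geodesics, reparametrized. The map $\theta\mapsto-\theta$ reverses this flow.

We measure differentials on $\Sbar$ in the Sasaki metric of $\gbar$. By compactness $d\psi_s$ is uniformly bounded for $0\le s\le1$. The group law then gives $C,\Lambda>0$ such that
\begin{equation}
\label{eqn:growth}
\abs{d\psi_s}\le Ce^{\Lambda s},\qquad s\ge0.
\end{equation}

This rescaling of velocity and time is in the spirit of McGehee's treatment of collisions in celestial mechanics~\cite{McG74}. For $\alpha=2$ there is no change of time, and $\Sbar$ is the $0$-sphere bundle of asymptotically hyperbolic geometry. In~\cite{GGSU19,Gre23,EG26} that bundle is used alongside a second, non-compact phase space on which transport equations are solved.

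\subsection{Geodesics near the boundary}

For $\alpha=2$ the comparison argument below appears, in normal form coordinates, in the proof of~\cite[Lemma~2.3]{GGSU19}.

\begin{lemma}
\label{lma:escape}
There are $\eps,c,C>0$ such that every orbit of $Y$ with $0<x(0)<\eps$ and $\mu(0)\le0$ satisfies
\begin{equation}
\label{eqn:decay}
x(s)\le Cx(0)e^{-cs},\qquad s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=x^{-a}$. By~\eqref{eqn:flow} we have $w'=-a\mu w$ and
$\mu'=x\nbar^2x(\theta,\theta)+a(\mu^2-\abs{dx}_{\gbar}^2)$, so
\[
w''=\bigl(a^2\abs{dx}_{\gbar}^2-ax\,\nbar^2x(\theta,\theta)\bigr)w.
\]
The coefficient is positive at $x=0$. Choose $\eps,\kappa>0$ so that it is at least $\kappa^2$, and $dx\ne0$, wherever $x\le\eps$.

Since $w'(0)\ge0$, the function $w$ increases as long as $x<\eps$. Thus $x$ decreases, and $w''\ge\kappa^2w$ for all $s\ge0$. It follows that $w'\cosh\kappa s-\kappa w\sinh\kappa s$ is non-decreasing and hence non-negative. This gives $w(s)\ge w(0)\cosh\kappa s$, which implies~\eqref{eqn:decay} with $c=\kappa/a$.
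\end{proof}

Suppose that $g$ is non-trapping. Then $\inf_{s\ge0}x(s)=0$ on each interior orbit, so $x'<0$ at some positive time when $x<\eps$. In other words, every interior orbit enters the open set
\[
\calU=\{0<x<\eps,\ \mu<0\}.
\]
By Lemma~\ref{lma:escape} and reversibility, $x(s)$ decays exponentially as $s\to\pm\infty$ on each interior orbit. Therefore every maximal geodesic has finite $\gbar$-length $\int x\,ds$. If $\alpha<2$, its $g$-length $\int x^{1-a}\,ds$ is also finite.

We write $h=\Order(x^\infty)$ if $\abs h\le C_Nx^N$ on $S\iM$ for every $N$. In the non-trapping case a continuous function with this property tends to zero at both ends of each maximal geodesic, and is integrable along it with respect to both $ds$ and $dt$.

\section{X-ray tomography on a gas giant}
\label{sec:xray}

For simple metrics that are smooth up to the boundary, injectivity of the X-ray transform goes back to Mukhometov~\cite{Muk77}, whose energy method was developed by Pestov and Sharafutdinov~\cite{PS88}. The method was carried over to Cartan--Hadamard manifolds in~\cite{LRS18}, to asymptotically hyperbolic manifolds in~\cite{GGSU19}, and to gas giants in~\cite{dHIKM24}. More recently Ilmavirta, Kykk\"anen and Satukangas~\cite{IKS26} treated one-forms on non-positively curved gas giants with $\alpha=1$. They regularize the flow by changing the smooth structure of $M$, and point out that this does not work for general $\alpha$.

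\begin{theorem}
\label{thm:main}
Let $g$ be a simple metric of the form~\eqref{eqn:metric}, and let $f\in C^\infty(M)$. If the integral of $f$ over every maximal geodesic exists and is zero, then $f=0$.
\end{theorem}

For $\alpha\in(0,2)$ the integrals always exist, and this is precisely~\cite[Theorem~17]{dHIKM24}. For $\alpha=2$ the statement contains the non-trapping case of~\cite[Theorem~1(i)]{GGSU19}.

\subsection{Proof of Theorem~\ref{thm:main}}

From now on $g$ and $f$ are as in the theorem, and we may take $f$ to be real. The inner product $\ip{\cdot}{\cdot}$ and the gradient $\nabla$ are those of $g$. The vertical gradient $\gradv u(z,v)\in v^\perp$ of a function $u$ on $S\iM$ is the gradient of its restriction to the round sphere $S_z\iM$. The Liouville measure $d\Sigma$ is the product of the volume measure $dV_g$ and the round measure on the fibres.

We deduce the theorem from four lemmas, which are proved in Sections~\ref{sec:boundary}--\ref{sec:average}.

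\begin{lemma}
\label{lma:boundary}
We have $f\in x^kC^\infty(M)$ for every $k\ge0$.
\end{lemma}

\begin{lemma}
\label{lma:transport}
There is $u\in C^1(S\iM)$ such that $Xu=-f$ and $\abs u+\abs{\gradv u}_g=\Order(x^\infty)$.
\end{lemma}

\begin{lemma}
\label{lma:index}
For this $u$ and every maximal geodesic $\gamma$,
\[
\int_\gamma\ip{\nabla f}{\gradv u}\,dt\le0.
\]
\end{lemma}

\begin{lemma}
\label{lma:average}
Let $h=\Order(x^\infty)$ be a continuous function on $S\iM$. If $\int_\gamma h\,dt\le0$ for every maximal geodesic $\gamma$, then $h$ is integrable and $\int_{S\iM}h\,d\Sigma\le0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u$ from Lemma~\ref{lma:transport} and set
\[
h=\ip{\nabla f}{\gradv u}-nX(uf)
 =\ip{\nabla f}{\gradv u}-nu\,Xf+nf^2.
\]
This function is continuous. Since $\abs{\nabla f}_g=x^a\abs{df}_{\gbar}$ is bounded, Lemmas~\ref{lma:boundary} and~\ref{lma:transport} give $h=\Order(x^\infty)$.

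First integrate $h$ over a maximal geodesic. The term $X(uf)$ contributes nothing, because $uf$ tends to zero at both ends. Thus $\int_\gamma h\,dt\le0$ by Lemma~\ref{lma:index}.

Next integrate $h$ over a sphere $S_z\iM$. There $Xf=\ip{\nabla f}{v}$ is a linear function of $v$. Its spherical gradient is the component of $\nabla f$ normal to $v$, and its spherical Laplacian is $-nXf$. By Green's formula,
\[
\int_{S_z\iM}\ip{\nabla f}{\gradv u}\,dv=n\int_{S_z\iM}u\,Xf\,dv,
\]
so only the term $nf^2$ survives. Lemma~\ref{lma:average} now gives
\[
n\operatorname{Vol}(S^n)\int_{\iM}f^2\,dV_g=\int_{S\iM}h\,d\Sigma\le0,
\]
and therefore $f=0$.
\end{proof}

\subsection{Boundary determination}
\label{sec:boundary}

We use the sign argument of~\cite{LSU03}, as is done in~\cite{dHIKM24}. The short geodesics it requires come directly from Lemma~\ref{lma:escape}.

\begin{proof}[Proof of Lemma~\ref{lma:boundary}]
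Assume inductively that $f=x^kf_k$ with $f_k\in C^\infty(M)$, and suppose that $f_k(p)\ne0$ for some $p\in\partial M$. At an interior point $z$ near $p$ choose a direction $\theta$ with $dx(\theta)=0$, which is possible since $\dim M\ge2$. Lemma~\ref{lma:escape} applies to both $\theta$ and $-\theta$. Hence the maximal geodesic through $(z,\theta)$ has $\gbar$-length
\[
\int_\R x(s)\,ds\le\frac{2C}{c}\,x(z).
\]
If $z$ is close enough to $p$, this whole geodesic lies in a neighbourhood of $p$ where $f_k$ has a strict sign. The integral of $f$ over it is then non-zero, contrary to assumption. So $f_k$ vanishes on $\partial M$, and $f\in x^{k+1}C^\infty(M)$.
\end{proof}

\subsection{The integral function}
\label{sec:transport}

Infinite order vanishing along a contracting flow absorbs any exponential growth of derivatives. This device is familiar from proofs of Sternberg's linearization theorem; see~\cite{Nel69}.

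\begin{proof}[Proof of Lemma~\ref{lma:transport}]
Let $F=x^{1-a}f$. By Lemma~\ref{lma:boundary} we have $\abs F+\abs{dF}=\Order(x^\infty)$. For $q\in S\iM$ define
\[
u(q)=\int_0^\infty F(\psi_sq)\,ds.
\]
Since $F\,ds=f\,dt$, this is the integral of $f$ over the half-geodesic starting at $q$.

At any $q\in\calU$, the chain rule, \eqref{eqn:growth} and~\eqref{eqn:decay} give
\[
\abs{F\circ\psi_s}+\abs{d(F\circ\psi_s)}\le C_N\,x(q)^Ne^{(\Lambda-cN)s},\qquad s\ge0.
\]
For $N>\Lambda/c$ the right-hand side is integrable in $s$, uniformly in $q$. So we may differentiate under the integral sign. Thus $u$ is $C^1$ in $\calU$, and there
\begin{equation}
\label{eqn:flat}
\abs u+\abs{du}\le C_Nx^N\qquad\text{for every }N.
\end{equation}
Every interior orbit enters $\calU$, so the identity
\[
u=\int_0^TF\circ\psi_s\,ds+u\circ\psi_T
\]
shows that $u\in C^1(S\iM)$. Differentiating it at $T=0$ gives $Yu=-F$, that is, $Xu=-f$.

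The hypothesis on $f$ says that $u(z,-\theta)=-u(z,\theta)$. Hence~\eqref{eqn:flat} holds in $\{0<x<\eps,\ \mu\ne0\}$. This set is dense in $\{0<x<\eps\}$, and $\{x\ge\eps\}$ is compact, so~\eqref{eqn:flat} holds in all of $S\iM$. Finally $\abs{\gradv u}_g\le\abs{du}$, because the fibres of the two sphere bundles are identified isometrically.
\end{proof}

\subsection{The index inequality}
\label{sec:index}

We show that $\gradv u$ solves an inhomogeneous Jacobi equation. This is a form of the commutator formulas behind the Pestov identity (cf.~\cite[Section~2]{PSU15}), so our final step is a rearrangement of the classical energy argument. The direct derivation below needs only one derivative of $u$.

\begin{proof}[Proof of Lemma~\ref{lma:index}]
Let $W(t)$ and $H(t)$ be the vertical and horizontal gradients of $u$ at $(\gamma(t),\dot\gamma(t))$. These are the vectors normal to $\dot\gamma(t)$ such that
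\[
\partial_ru(z,v)=\ip{H}{\partial_rz}+\ip{W}{D_rv}
\]
at that point, for every curve $(z(r),v(r))$ passing through it with $\partial_rz\perp v$. Write $RV=R(V,\dot\gamma)\dot\gamma$ for the curvature operator, which is symmetric on $\dot\gamma^\perp$.

Let $J$ be a normal Jacobi field along $\gamma$. On any compact interval it is the variation field of a family $\gamma_r$ of unit speed geodesics. The transport equation gives
\[
\bigl[u(\gamma_r,\dot\gamma_r)\bigr]_{t_0}^{t_1}=-\int_{t_0}^{t_1}f(\gamma_r)\,dt,
\]
and differentiating at $r=0$ yields
\[
\bigl[\ip HJ+\ip W{D_tJ}\bigr]_{t_0}^{t_1}=-\int_{t_0}^{t_1}\ip{\nabla f}J\,dt.
\]
As $J$ runs through a basis of the normal Jacobi fields, the pairs $(J,D_tJ)$ form a smooth frame of $\dot\gamma^\perp\oplus\dot\gamma^\perp$. The last identity therefore shows that $H$ and $W$ are smooth in $t$. Differentiating it in $t_1$ and using $D_t^2J=-RJ$, we get
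\[
\ip{D_tH-RW+\nabla f}{J}+\ip{H+D_tW}{D_tJ}=0.
\]
At any given time $J$ and $D_tJ$ are arbitrary normal vectors. Hence $H=-D_tW$ and
\begin{equation}
\label{eqn:jacobi}
D_t^2W+RW=(\nabla f)^\perp,
\end{equation}
where $\perp$ denotes the component normal to $\dot\gamma$.

Since $\gamma$ has no conjugate points, the index lemma~\cite[Chapter~10]{dC92} states that
\[
\int_\gamma\bigl(\abs{D_tV}_g^2-\ip{RV}V\bigr)\,dt\ge0
\]
for every smooth, compactly supported normal field $V$ along $\gamma$. Take $V=\chi W$ with $\chi$ a cutoff function. Integrating by parts and using~\eqref{eqn:jacobi}, we obtain
\[
\int_\gamma\chi^2\ip{\nabla f}W\,dt
\le\int_\gamma\dot\chi^2\abs W_g^2\,dt
=\int_\R(\chi')^2x^{a-1}\abs W_g^2\,ds.
\]
Now let $\chi=\chi_0(s/T)$, where $\chi_0\in C_c^\infty(\R)$ and $\chi_0(0)=1$, and let $T\to\infty$. Since $\abs W_g=\Order(x^\infty)$, the right-hand side is $\Order(T^{-2})$, and the left-hand side tends to $\int_\gamma\ip{\nabla f}W\,dt$ by dominated convergence.
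\end{proof}

\subsection{Averaging over geodesics}
\label{sec:average}

The last lemma is a version of Santal\'o's formula that does not require the geodesics to be parametrized by boundary data.

\begin{proof}[Proof of Lemma~\ref{lma:average}]
The function $h$ is integrable because $dV_g=x^{-(n+1)a}\,dV_{\gbar}$. Let $L(q)\in(0,\infty)$ be the $\gbar$-length of the maximal geodesic through $q\in S\iM$. Since $\abs v_{\gbar}=x^a$, the positive measurable function $\omega=x^a/L$ satisfies $\int_\gamma\omega\,dt=1$ for every maximal geodesic $\gamma$.

Let $\mathcal D\subset S\iM\times\R$ be the domain of the geodesic flow. By Liouville's theorem~\cite[Chapter~1]{Pat99}, $\phi_t$ preserves $d\Sigma$. Hence the involution $(q,t)\mapsto(\phi_tq,-t)$ of $\mathcal D$ preserves $d\Sigma\,dt$, and
\[
\int_{S\iM}h\,d\Sigma
=\int_{\mathcal D}h(q)\,\omega(\phi_tq)\,dt\,d\Sigma(q)
=\int_{\mathcal D}\omega(q)\,h(\phi_tq)\,dt\,d\Sigma(q)\le0.
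\]
The same equalities for $\abs h$ justify the use of Fubini's theorem.
\end{proof}

\end{document}
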